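\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\Sym}{\mathrm{Sym}_n}
\newcommand{\tp}{\mathsf T}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Optimal spectral inequalities on the half-line]
{Optimal spectral inequalities for matrix Schr\"odinger operators on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Lieb--Thirring inequalities of every order $\gamma\ge1/2$ for Schr\"odinger operators on the half-line with a matrix potential and an arbitrary self-adjoint boundary condition. The boundary enters through explicit weights on the lowest eigenvalues. For $1/2\le\gamma\le3/2$ the bound is the best possible one for every boundary condition and every finite negative spectrum. At $\gamma=3/2$ it strengthens an inequality of Exner, Laptev and Usman. We also show that a star graph with Kirchhoff conditions has the same sharp constant as the line when the number of edges is odd and at least three.
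\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $V$ be a function on the real line whose values are Hermitian matrices, and let $-\lambda_j$ be the negative eigenvalues of $-d^2/dx^2-V$. The Lieb--Thirring inequality \cite{LT} states that for $\gamma\ge1/2$
\begin{equation}\label{line}
\sum_j\lambda_j^\gamma\le L_\gamma\int_\R\Tr V_+^{\gamma+1/2}\,dx,
\end{equation}
where $V_\pm=(|V|\pm V)/2$. The best constant is now known for all $\gamma$. In terms of $L_\gamma^{cl}=(2\pi)^{-1}\int_\R(1-\xi^2)_+^\gamma\,d\xi$ it is
\begin{equation}\label{const}
L_\gamma=\begin{cases}
2\left(\dfrac{\gamma-1/2}{\gamma+1/2}\right)^{\gamma-1/2}L_\gamma^{cl},&1/2\le\gamma\le3/2,\\[3mm]
L_\gamma^{cl},&\gamma\ge3/2.
\end{cases}
\end{equation}
For $\gamma\ge3/2$ this was shown in \cite{LT,AL} in the scalar case and in \cite{LW} for matrices, see also \cite{BL}. The case $\gamma=1/2$ is due to \cite{HLT,HLW}. In 2026 Read and Schulz \cite{RS} settled $\gamma=1$, and two preprints of OpenAI \cite{O1,O2} settled the whole interval $1/2<\gamma<3/2$, first for scalar and then for matrix potentials.

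\medskip
\noindent
This paper concerns the operator in $L^2(\R_+,\C^N)$ given by
\begin{equation}\label{op}
\mathcal H\varphi=-\varphi''-V\varphi,\qquad
\varphi(0)\in\cX,\quad \varphi'(0)-\fS\varphi(0)\perp\cX.
\end{equation}
Here $\cX\subset\C^N$ is a subspace of dimension $m\in\{0,\dots,N\}$ and $\fS$ is a Hermitian operator in $\cX$. Every self-adjoint boundary condition can be written in this way \cite{Ku}. We assume that $V$ is Hermitian and locally integrable on $[0,\infty)$, with $\Tr V_+^{\gamma+1/2}\in L^1(\R_+)$, and we define $\mathcal H$ by the form
$$
\mathfrak h[\varphi]=\int_0^\infty\big(|\varphi'|^2-\langle\varphi,V\varphi\rangle\big)\,dx+\langle\varphi(0),\fS\varphi(0)\rangle,
\qquad\varphi(0)\in\cX.
$$
Since $V_+$ is form compact, the negative spectrum is discrete. We list the negative eigenvalues $-\lambda_j$ of $\mathcal H$ and the eigenvalues $\sigma_j$ of $\fS$ with multiplicities,
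$$
\lambda_1\ge\lambda_2\ge\dots,\qquad\sigma_1\le\dots\le\sigma_m .
$$
We put $\lambda_j=0$ if there are fewer than $j$ negative eigenvalues, and $\sigma_j=+\infty$ for $j>m$.

\medskip
\noindent
For the Robin problem ($m=N$) with $V\ge0$, Exner, Laptev and Usman \cite[Theorem 1.1]{ELU} proved an inequality which in this notation reads
\begin{equation}\label{ELU}
\frac34\lambda_1\Tr\fS-\frac N2\lambda_1^{3/2}+\sum_{j\ge1}\lambda_j^{3/2}
\le\frac3{16}\int_0^\infty\Tr V^2\,dx+\frac14\Tr\fS^3.
\end{equation}
They extended it to $\gamma>3/2$ under the condition $\Tr\fS^3\le0$. For $N=1$, Schimmer \cite{Sc} refined \eqref{ELU} by terms that involve the boundary values of the eigenfunctions. A bound in the opposite direction for matrix potentials was found by Weder \cite{We}.

\medskip
\noindent
To state our main result, we introduce the weight
$$
w_\gamma(z)=\frac{\int_{-\infty}^z(1-t^2)_+^{\gamma-1/2}\,dt}{\int_{-1}^1(1-t^2)^{\gamma-1/2}\,dt},
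$$
where $a_+^0$ means $1$ for $a>0$ and $0$ otherwise. The weight vanishes for $z\le-1$, equals $1/2$ at $z=0$, and equals $1$ for $z\ge1$.

\begin{theorem}\label{main}
Let $\gamma\ge1/2$ and $\Tr V_+^{\gamma+1/2}\in L^1(\R_+)$. Then the negative eigenvalues of the operator \eqref{op} satisfy
\begin{equation}\label{mainineq}
\sum_{j=1}^m w_\gamma\Big(\frac{\sigma_j}{\sqrt{\lambda_j}}\Big)\,\lambda_j^\gamma+\sum_{j>m}\lambda_j^\gamma
\le L_\gamma\int_0^\infty\Tr V_+^{\gamma+1/2}\,dx,
\end{equation}
where $L_\gamma$ is the constant \eqref{const} and terms with $\lambda_j=0$ are omitted.
\end{theorem}

\noindent
{\bf Examples.}

\noindent
{\bf 1.} {\it If $V\equiv0$, then $\sqrt{\lambda_j}=(\sigma_j)_-$ and \eqref{mainineq} is an equality for every $\fS$. In contrast, \eqref{ELU} is then an equality only if all $\sigma_j$ are equal to $\pm\sqrt{\lambda_1}$.}

\smallskip
\noindent
{\bf 2.} {\it For the Neumann problem ($m=N$, $\fS=0$) we get
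$$
\frac12\sum_{j=1}^N\lambda_j^\gamma+\sum_{j>N}\lambda_j^\gamma\le L_\gamma\int_0^\infty\Tr V_+^{\gamma+1/2}\,dx,\qquad\gamma\ge1/2.
$$
In \eqref{ELU} a simple ground state has the coefficient $1-N/2$, which is negative for $N\ge3$.}

\smallskip
\noindent
{\bf 3.} {\it For the Dirichlet problem ($m=0$) no weights appear. Translating the potential to infinity, one recovers \eqref{line}.}

\medskip
\noindent
For $\gamma\le3/2$ the inequality \eqref{mainineq} is sharp for each individual spectrum. Note that $V\ge0$ forces $\sqrt{\lambda_j}\ge(\sigma_j)_-$, by Example 1 and the variational principle.

\begin{theorem}\label{optimal}
Let $1/2\le\gamma\le3/2$ and let $\cX$ and $\fS$ be arbitrary. Let $\kappa_1\ge\kappa_2\ge\dots\ge0$ be a sequence with finitely many non-zero terms such that $\kappa_j\ge(\sigma_j)_-$ for all $j$. Then there are potentials $V_k\ge0$ such that, as $k\to\infty$, $\lambda_j(V_k)\to\kappa_j^2$ for every $j$ and
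$$
L_\gamma\int_0^\infty\Tr V_k^{\gamma+1/2}\,dx\to\sum_{j:\,\kappa_j>0}w_\gamma(\sigma_j/\kappa_j)\,\kappa_j^{2\gamma}.
$$
\end{theorem}

\noindent
{\bf Remark.} {\it For $\gamma>3/2$ the constant $L_\gamma$ in \eqref{mainineq} is still optimal, by the Weyl asymptotics, but we do not claim that the weights are. Theorem \ref{optimal} does not extend to these $\gamma$. It already fails for $m=0$ and a single eigenvalue, because the one-bound-state constant \cite{Ke,LT} is then smaller than $L_\gamma^{cl}$.}

\medskip
\noindent
At $\gamma=3/2$ the weight is a cubic polynomial on $[-1,1]$, and we obtain the optimal form of \eqref{ELU}.

\begin{corollary}\label{cubic}
Let $m=N$, $V\ge0$ and $\Tr V^2\in L^1(\R_+)$. Let $r$ be the number of indices $j\le N$ with $\sigma_j<\sqrt{\lambda_j}$. Then
\begin{equation}\label{cubicineq}
\sum_{j=1}^r\Big(\frac34\lambda_j\sigma_j+\frac12\lambda_j^{3/2}\Big)+\sum_{j>r}\lambda_j^{3/2}
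\le\frac3{16}\int_0^\infty\Tr V^2\,dx+\frac14\sum_{j=1}^r\sigma_j^3,
\end{equation}
and this inequality implies \eqref{ELU}.
\end{corollary}

\noindent
{\bf Remark.} {\it In \cite{ELU}, a bound in which each $\sigma_j$ is paired with an eigenvalue of its own was obtained only for diagonal $V$ and $\fS$, where the problem splits into scalar ones. For $N=1$, Corollary \ref{cubic} follows from \cite{ELU,Sc}. Schimmer's inequality uses more spectral data than the eigenvalues, and it is not contained in ours.}

\medskip
\noindent
For diagonal $V$, the operator \eqref{op} is a Schr\"odinger operator on a star graph with $N$ infinite edges, and Theorem \ref{main} covers every vertex coupling. The Kirchhoff coupling corresponds to $\cX=\C(1,\dots,1)$ and $\fS=0$, so that \eqref{mainineq} puts the weight $1/2$ on $\lambda_1^\gamma$. For diagonal potentials this weight can be removed.

\begin{theorem}\label{star}
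Let $\gamma\ge1/2$, $N\ge2$ and $V=\diag(V_1,\dots,V_N)$. Then the negative eigenvalues of the Kirchhoff operator on the star graph satisfy
$$
\sum_j\lambda_j^\gamma\le L_\gamma\sum_{e=1}^N\int_0^\infty(V_e)_+^{\gamma+1/2}\,dx,
$$
and the constant is optimal.
\end{theorem}

\noindent
For $\gamma\ge2$ this was proved by Demirel and Harrell \cite{DH}. Demirel-Frank \cite{DF} showed that the constant of the graph equals that of the line when $N$ is even. For odd $N$ she obtained the bound with an additional factor $(N+1)/N$, and left open whether it is needed.

\medskip
\noindent
The proof of \eqref{ELU} uses commutation, which is tied to $\gamma=3/2$. We use the action method of \cite{O1,O2} instead. The matrix field of Lemma \ref{field}, the trace inequality of Lemma \ref{trace} and the parity argument of Lemma \ref{parity} come from those papers, as does the scheme of the proof of Lemma \ref{action}. We include proofs to keep the paper self-contained. In \cite{O1,O2} one connects two fixed matrices $K$ and $-K$ by a path. The new ingredient here is Lemma \ref{boundary}, which replaces the endpoint $K$ by a matrix that depends on the boundary values of the trial functions, and which produces the weights $w_\gamma$. Theorem \ref{star} rests on a separate idea, an embedding of two copies of the graph into a line with $N$ channels.

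\section{Auxiliary results}

\noindent
In this section all matrices are real. We fix
$$
0<\nu<1,\qquad q=1+1/\nu,\qquad K=\diag(\kappa_1,\dots,\kappa_n),\quad\kappa_1\ge\dots\ge\kappa_n>0,
$$
and a parameter $\delta>0$. We write $\Sym$ for the symmetric $n\times n$ matrices, $|\cdot|$ for the Hilbert--Schmidt norm and $\|\cdot\|$ for the operator norm. The letter $D$ always denotes a diagonal matrix with entries $\pm1$.

Define $c>0$ by the identity
\begin{equation}\label{power}
y^\nu=c\int_0^\infty r^{2\nu}\big(r^{-1}-(y+r^2)^{-1/2}\big)\,dr,\qquad y\ge0,
\end{equation}
and put
\begin{equation}\label{f}
f(y)=\frac c\pi\int_0^\infty r^{2\nu}\Big(\frac1{\delta+r^2}-\frac1{y+\delta+r^2}\Big)dr,\qquad y\ge0.
\end{equation}
We continue $f$ to $y<0$ by its tangent at zero. By scaling, $f'(y)$ is a positive multiple of $(y_++\delta)^{\nu-3/2}$, so $f$ is increasing and concave on $\R$. The function
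$$
\mu(y)=\int_\R\big(f(s^2+y)-f(s^2)\big)\,ds
$$
is locally Lipschitz and strictly increasing. By \eqref{power} and \eqref{f}, $\mu(y)=(y+\delta)^\nu-\delta^\nu$ for $y\ge0$. In particular $\mu(0)=0$ and $\mu(y)\le y_+^\nu$ for all $y$. For $B\in\Sym$ let
$$
Y_s=s^2-2sB+K^2,\qquad M(B)=\lim_{\Lambda\to\infty}\int_{-\Lambda}^\Lambda\big(f(Y_s)-f(s^2)\big)\,ds.
$$

\begin{lemma}[{\cite[Section 3]{O1}}]\label{field}
The map $M$ is well defined and locally Lipschitz, and $M(DBD)=DM(B)D$. There is a function $J\in C^1(\Sym)$ with $dJ=\Tr(M(B)\,dB)$. For every unit vector $e$,
\begin{equation}\label{jensen}
\langle e,M(B)e\rangle\le\mu\big(\langle e,K^2e\rangle-\langle e,Be\rangle^2\big),
\end{equation}
with equality if $e$ is an eigenvector of both $K$ and $B$.
\end{lemma}

\begin{proof}
A Lipschitz function acts on symmetric matrices with the same Lipschitz constant in the norm $|\cdot|$. Let $B$ vary in a bounded set, so that $K^2-2sB=O(|s|)$ for large $|s|$. On an interval $|y|\le\mathrm{const}\,|s|$, the function $f(s^2+y)-f(s^2)-f'(s^2)y$ has Lipschitz constant $O(|s|^{2\nu-4})$. Hence the matrix
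$$
f(Y_s)-f(s^2)+2sf'(s^2)B
$$
and its Lipschitz constant with respect to $B$ are $O(|s|^{2\nu-3})$, which is integrable at infinity. Since $2sf'(s^2)B$ is odd in $s$, the limit exists locally uniformly and is locally Lipschitz. The symmetry follows from $DKD=K$.

Let $\Phi'=f$. For $s\ne0$ the integrand $f(Y_s)-f(s^2)$ is the gradient of $-(2s)^{-1}\Tr\Phi(Y_s)-f(s^2)\Tr B$. Thus $\Tr(M\,dB)$ has zero integral over closed curves, and $J$ exists.

Put $b=\langle e,Be\rangle$ and $y=\langle e,K^2e\rangle-b^2$. Jensen's inequality gives $\langle e,f(Y_s)e\rangle\le f((s-b)^2+y)$, with equality for a common eigenvector. The function $s\mapsto f(s^2+y)$ is even and its derivative vanishes at infinity, so the shift by $b$ does not affect the limit $\Lambda\to\infty$. This proves \eqref{jensen}.
\end{proof}

\noindent
Integrating $dJ$ along diagonal matrices, we find
\begin{equation}\label{total}
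J(K)-J(-K)=\sum_{j=1}^n\int_{-\kappa_j}^{\kappa_j}\mu(\kappa_j^2-t^2)\,dt.
\end{equation}

\begin{lemma}[{\cite[Sections 3 and 4]{O2}}]\label{trace}
If $M=M(B)\ge0$, then
$$
\Tr M(K^2-B^2)\ge\Tr M^q-\omega,\qquad\text{where}\quad\omega=n\delta(\kappa_1^2+\delta)^\nu+n\delta^\nu\kappa_1^2.
$$
\end{lemma}

\begin{proof}
Put $A=K^2+\delta$, $H=A-B^2$ and $\widehat M=M+\delta^\nu$. By \eqref{jensen}, $\widehat M\le(\kappa_1^2+\delta)^\nu$. It is therefore enough to prove that
\begin{equation}\label{hat}
\Tr\widehat MH\ge\Tr\widehat M^q.
\end{equation}
Since $M\ge0$, \eqref{jensen} gives $\langle e,K^2e\rangle\ge\langle e,Be\rangle^2$ for all unit vectors $e$, and so $Y_s\ge0$ for all $s$. Hence $P=Y_s+\delta+r^2$ is invertible, and we can define
$$
R(r)=\frac1\pi\int_\R P^{-1}\,ds>0,\qquad R_1(r)=\frac1\pi\,\mathrm{p.v.}\!\int_\R sP^{-1}\,ds,\qquad r\ge0.
$$
For large $\varrho=s^2+r^2$, the Neumann series shows that the part of $P^{-1}$ which is even in $s$ equals $\varrho^{-1}-A\varrho^{-2}+4s^2B^2\varrho^{-3}+O(\varrho^{-3})$. This justifies Fubini's theorem in the definition of $M$, and together with \eqref{power} and \eqref{f} it gives
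\begin{equation}\label{rep}
\widehat M=c\int_0^\infty r^{2\nu}(r^{-1}-R)\,dr,\qquad R=\frac1r-\frac H{2r^3}+O(r^{-5})\quad(r\to\infty).
\end{equation}

Next we derive two algebraic relations. With $A_r=A+r^2$, the matrix $\mathcal C=\left(\begin{smallmatrix}0&I\\-A_r&2B\end{smallmatrix}\right)$ has no real eigenvalues, and
\begin{align*}
\frac1\pi\,\mathrm{p.v.}\!\int_\R(s-\mathcal C)^{-1}ds
&=\frac1\pi\,\mathrm{p.v.}\!\int_\R\begin{pmatrix}P^{-1}(s-2B)&P^{-1}\\-P^{-1}A_r&sP^{-1}\end{pmatrix}ds\\
&=\begin{pmatrix}R_1-2RB&R\\-RA_r&R_1\end{pmatrix}.
\end{align*}
We have $\pi^{-1}\,\mathrm{p.v.}\!\int(s-z)^{-1}ds=\pm i$ for $\pm\operatorname{Im}z>0$, so the square of this matrix is $-I$. The second block column of the square gives
$$
R_1R+RR_1=2RBR,\qquad RA_rR=I+R_1^2.
$$
Thus $Z=R_1R^{-1}-B$ is antisymmetric, $RB-BR=ZR+RZ$, and
\begin{equation}\label{ric}
H+r^2=R^{-2}+E,\qquad E=BZ-ZB-Z^2.
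\end{equation}
It follows that $\Tr R(BY-YB)=\Tr R(ZY+YZ)$ for every matrix $Y$. Taking $Y=Z$ and $Y=dZ/dr$, we get
$$
\Tr RE=\Tr RZ^2\le0,\qquad\Tr R\,\frac{dE}{dr}=0.
$$
We multiply \eqref{ric} and its derivative by $R$ and take traces. This gives
\begin{equation}\label{two}
\Tr R(H+r^2)\le\Tr R^{-1},\qquad\frac d{dr}\Tr R^{-1}=r\Tr R.
\end{equation}

Let $\chi(r)=\Tr\big(R^{-1}-r-H/(2r)\big)$ and $g(r)=\Tr(R^{-1}+r^2R-2r)$. Then \eqref{two} says that
$$
\Tr(r^{-1}-R)H\ge g-2\chi,\qquad(r\chi)'=g.
$$
Moreover $\chi=O(r^{-1})$ at zero and, by \eqref{rep}, $\chi=O(r^{-3})$ at infinity. An integration by parts gives $\int_0^\infty r^{2\nu}g\,dr=-2\nu\int_0^\infty r^{2\nu}\chi\,dr$, and therefore
\begin{equation}\label{lower}
\Tr\widehat MH\ge qc\int_0^\infty r^{2\nu}g\,dr.
\end{equation}
Finally let $\Xi=\widehat M^{1/\nu}$, with eigenvalues $\xi_i$. Expanding the inequality $|R^{-1/2}-R^{1/2}(\Xi+r^2)^{1/2}|^2\ge0$, we obtain
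$$
g\ge\Tr\Xi(r^{-1}-R)-\sum_i\int_0^{\xi_i}\big(r^{-1}-(y+r^2)^{-1/2}\big)\,dy.
$$
By \eqref{power} and \eqref{rep},
$$
c\int_0^\infty r^{2\nu}g\,dr\ge\Tr\Xi\widehat M-\frac{\Tr\Xi^{1+\nu}}{1+\nu}=\frac1q\Tr\widehat M^q.
$$
Together with \eqref{lower} this proves \eqref{hat}.
\end{proof}

\noindent
We now bring in the boundary condition. Let $\fS$ be a symmetric $m\times m$ matrix with eigenvalues $\sigma_1\le\dots\le\sigma_m$, and let $\sigma_j=+\infty$ for $j>m$. The idea of the next lemma is to transfer $\fS$ to $\R^n$ and to push $K$ below it one level $t$ at a time. At level $t$, only as many directions have to move as $\fS$ has eigenvalues below $t$.

\begin{lemma}\label{boundary}
For every $\eta>0$ there is a bounded continuous map $\cT:\R^{n\times m}\to\Sym$ such that for all $y$:
\begin{itemize}
\item[(a)] $\cT(y)\le K$ and $\cT(Dy)=D\cT(y)D$, and $\cT(y)_{ii}=\kappa_i$ if the $i$-th row of $y$ vanishes;
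\item[(b)] $\Tr y^\tp\cT(y)y\le\Tr y\fS y^\tp+\eta$;
\item[(c)] $\displaystyle J(K)-J(\cT(y))\le\sum_{j=1}^n\int_{\sigma_j}^\infty(\kappa_j^2-t^2)_+^\nu\,dt+\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau=\max\{\kappa_1,\|\fS\|\}$ and $\theta=\eta/(2n\tau)$, and put
$$
\Gamma=yy^\tp+\theta,\qquad\Sigma=\Gamma^{-1/2}\big(y\fS y^\tp+\theta\tau\big)\Gamma^{-1/2}.
$$
Then $\Sigma=U^\tp(\fS\oplus\tau I_n)U$, where $U\xi=(y^\tp\Gamma^{-1/2}\xi,\,\sqrt\theta\,\Gamma^{-1/2}\xi)$ is an isometry from $\R^n$ to $\R^{m+n}$. Hence $\|\Sigma\|\le\tau$, and for $t\le\tau$ the matrix $\Sigma$ has at most
$$
n(t)=\#\{j\le n:\ \sigma_j<t\}
$$
eigenvalues smaller than $t$. Also,
\begin{equation}\label{Sigma}
\Tr y^\tp\Sigma y=\Tr\Sigma(\Gamma-\theta)=\Tr y\fS y^\tp+\theta(n\tau-\Tr\Sigma)\le\Tr y\fS y^\tp+\eta.
\end{equation}

Take a large integer $k_0$ and set $h=\tau/k_0$. For $0\le k\le2k_0$ let $t_k=\tau-kh$ and, in the sense of functional calculus, $\Sigma_k=\max\{\Sigma,t_k\}$. Then $\Sigma_0=\tau\ge K$ and $\Sigma_{2k_0}=\Sigma$. The difference $\Delta_k=\Sigma_k-\Sigma_{k+1}$ satisfies $0\le\Delta_k\le h$. Its range is the spectral subspace of $\Sigma$ for $(-\infty,t_k)$, which has dimension at most $n(t_k)$. Define
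$$
B_0=K,\qquad B_{k+1}=B_k-\Pi_k,\qquad
\Pi_k=\begin{cases}(B_k-\Sigma_{k+1})_+,&0\le k<k_0,\\ \Delta_k,&k_0\le k<2k_0,\end{cases}
$$
and put $\cT(y)=B_{2k_0}$. By induction, $B_k\le\Sigma_k$ for all $k$. Hence $\cT(y)\le\Sigma$, and (b) follows from \eqref{Sigma}. Moreover $B_k-\Sigma_{k+1}\le\Delta_k$, so in both cases
\begin{equation}\label{Pi}
0\le\Pi_k\le h,\qquad\operatorname{rank}\Pi_k\le n(t_k).
\end{equation}
In particular $K-2\tau\le\cT(y)\le K$. Every step is continuous in $y$, and replacing $y$ by $Dy$ conjugates every step by $D$. If the $i$-th row of $y$ vanishes, then the $i$-th coordinate vector $e_i$ satisfies $\Sigma e_i=\tau e_i$. By induction $B_ke_i=\kappa_ie_i$ and $\Pi_ke_i=0$ for all $k$. This proves (a).

To prove (c), let $B=B_k-z\Pi_k$ with $0\le z\le1$, and let $e$ be a unit vector in the range of $\Pi_k$. If $k<k_0$, then $B_{k+1}e=\Sigma_{k+1}e$, and so
$$
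\langle e,Be\rangle\ge\langle e,\Sigma_{k+1}e\rangle\ge t_{k+1}\ge0.
$$
If $k\ge k_0$, then $\Sigma_ke=t_ke$, and so
$$
\langle e,Be\rangle\le\langle e,\Sigma_ke\rangle=t_k\le0.
$$
In both cases $|\langle e,Be\rangle|\ge d_k:=\min\{|t_k|,|t_{k+1}|\}$, and \eqref{jensen} gives
$$
\langle e,M(B)e\rangle\le\big(\langle e,K^2e\rangle-d_k^2\big)_+^\nu.
$$
Every subspace of dimension $j$ contains a unit vector with $\langle e,K^2e\rangle\le\kappa_j^2$. Consequently, the $j$-th largest eigenvalue of the compression of $M(B)$ to the range of $\Pi_k$ is at most $(\kappa_j^2-d_k^2)_+^\nu$. By \eqref{Pi},
$$
J(B_k)-J(B_{k+1})=\int_0^1\Tr\Pi_kM(B_k-z\Pi_k)\,dz\le h\sum_{j=1}^{n(t_k)}(\kappa_j^2-d_k^2)_+^\nu.
$$
Summing over $k$, we obtain
$$
J(K)-J(\cT(y))\le\sum_{j=1}^n\ \sum_{k<2k_0:\ t_k>\sigma_j}h\,(\kappa_j^2-d_k^2)_+^\nu.
$$
The inner sums do not depend on $y$. They are Riemann sums, and they converge to the integrals in (c) as $k_0\to\infty$. So (c) holds for large $k_0$.
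\end{proof}

\noindent
Let $\mathcal L$ be the space of lower triangular $n\times n$ matrices.

\begin{lemma}[{cf.\ \cite[Section 5]{O1}}]\label{parity}
Let $F:\mathcal L\to\Sym$ be continuous, with $F(DC)=DF(C)D$. Assume that $F(C)-CC^\tp$ is bounded and that $F(C)_{ii}<0$ whenever the $i$-th row of $C$ vanishes. Then $F$ has a zero.
\end{lemma}

\begin{proof}
Let $F_z(C)=(1-z)F(C)+z(CC^\tp-I)$ for $0\le z\le1$. By the assumptions, the zeros of this homotopy form a compact subset of $\Omega\times[0,1]$, where $\Omega\subset\mathcal L$ is the open set of matrices without zero rows. The group $\mathcal D$ of sign matrices acts freely on $\Omega$. The maps $F_z$ define sections of the vector bundle $(\Omega\times\Sym)/\mathcal D\to\Omega/\mathcal D$, whose rank $n(n+1)/2$ equals the dimension of the base. The mod $2$ intersection number with the zero section is invariant under homotopies with compact zero set, see \cite[Chapter 5]{Hi}. A lower triangular orthogonal matrix is a sign matrix, so $F_1$ has exactly one zero in $\Omega/\mathcal D$. This zero is transverse, because $X\mapsto X+X^\tp$ is an isomorphism from $\mathcal L$ to $\Sym$. The intersection number is therefore $1$, and $F_0$ has a zero.
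\end{proof}

\noindent
Consider now functions $v\in H^1((0,\ell),\R^{n\times N})$ such that $v(\ell)=0$ and the rows of $v(0)$ lie in $\R^m\times\{0\}$. We regard $v(0)$ as an $n\times m$ matrix and define
$$
\mathcal A(v)=\int_0^\ell\Big(|v'|^2+|Kv|^2-\Tr\,(vv^\tp)^q\Big)dx+\Tr v(0)\fS v(0)^\tp.
$$

\begin{lemma}\label{action}
If $u$ is such a function and $\int_0^\ell uu^\tp dx=I$, then
$$
\sup_{C\in\mathcal L}\mathcal A(Cu)\ge\sum_{j=1}^n\int_{-\infty}^{\sigma_j}(\kappa_j^2-t^2)_+^\nu\,dt.
$$
\end{lemma}

\begin{proof}
Fix $\delta,\eta>0$ and let $0<\varepsilon\le1$. Let $p(t)$ be the point of $[-2\kappa_1,2\kappa_1]$ nearest to $t$. The map $\widetilde M(B)=M(p(B))$ is bounded and globally Lipschitz. For $C\in\mathcal L$ put $v=Cu$ and $Q=vv^\tp$, and let $B(x)$ be the solution of
\begin{equation}\label{ode}
\varepsilon B'=\widetilde M(B)-Q,\qquad B(\ell)=-K.
\end{equation}
We look for a $C$ such that $B(0)=\cT(v(0))$, that is, for a zero of
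\begin{equation}\label{F}
F(C)=\varepsilon\big(B(0)-\cT(v(0))\big)=CC^\tp-\int_0^\ell\widetilde M(B)\,dx-\varepsilon\big(K+\cT(v(0))\big).
\end{equation}
The map $F$ is continuous, $F(C)-CC^\tp$ is bounded, and $F(DC)=DF(C)D$ by uniqueness for \eqref{ode}. Suppose that the $i$-th row of $C$ vanishes. Then $B(x)$ commutes with the reflection of the $i$-th coordinate, so $Be_i=\beta e_i$ for a scalar function $\beta$. By Lemma \ref{field},
$$
\varepsilon\beta'=\mu(\kappa_i^2-p(\beta)^2),\qquad\beta(\ell)=-\kappa_i,
$$
whence $\beta\equiv-\kappa_i$. Lemma \ref{boundary}(a) now gives $F(C)_{ii}=-2\varepsilon\kappa_i<0$. By Lemma \ref{parity}, $F$ has a zero $C$, which we fix.

We need bounds that are uniform in $\varepsilon$. Suppose that $e$ is a unit eigenvector of $B(x_0)$ whose eigenvalue lies outside $[-\kappa_1,\kappa_1]$. Then $\langle e,B'(x_0)e\rangle<0$ by \eqref{jensen} and \eqref{ode}. Hence the largest eigenvalue of $B(x)$ cannot attain a maximum greater than $\kappa_1$ at a point $x_0>0$. Likewise, the smallest eigenvalue cannot attain a minimum less than $-\kappa_1$ at a point $x_0<\ell$. As $B(0)\le K$ and $B(\ell)=-K$, we conclude that $\|B(x)\|\le\kappa_1$ on $[0,\ell]$. In particular $\widetilde M(B)=M(B)$. Next, \eqref{F} and \eqref{jensen} give $CC^\tp\le\ell\kappa_1^{2\nu}+2\kappa_1$. Thus the pairs $(B(x),Q(x))$ stay in a compact set, independent of $\varepsilon$, on which $Q\ge0$.

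By Lemma \ref{trace}, the continuous function $\Tr Q(K^2-B^2)-\Tr Q^q$ is at least $-\omega$ at the points of this set where $Q=M(B)$. By compactness, if $\varepsilon$ is small enough, then
\begin{equation}\label{penalty}
\Tr Q(K^2-B^2)-\Tr Q^q+\varepsilon^{-1}|M(B)-Q|^2\ge-2\omega
\end{equation}
on the whole set. Using \eqref{ode} and then \eqref{penalty}, we find almost everywhere
\begin{align*}
\frac d{dx}\big(\Tr BQ-J(B)\big)&=2\Tr\,(v')^\tp Bv-\varepsilon^{-1}|M(B)-Q|^2\\
&\le|v'|^2+\Tr QB^2-\varepsilon^{-1}|M(B)-Q|^2\\
&\le|v'|^2+|Kv|^2-\Tr Q^q+2\omega.
\end{align*}
We integrate over $(0,\ell)$ and write $y=v(0)$. Since $Q(\ell)=0$, Lemma \ref{boundary}(b),(c) gives
\begin{align*}
\mathcal A(v)&\ge J(\cT(y))-J(-K)+\Tr y\fS y^\tp-\Tr y^\tp\cT(y)y-2\omega\ell\\
&\ge J(K)-J(-K)-\sum_{j=1}^n\int_{\sigma_j}^\infty(\kappa_j^2-t^2)_+^\nu\,dt-2\eta-2\omega\ell.
\end{align*}
The functional $\mathcal A$ does not depend on $\eta$ or $\delta$. As $\delta\to0$ we have $\omega\to0$ and $\mu(a)\to a^\nu$ uniformly for $a\ge0$ in bounded sets. The lemma follows from \eqref{total} on letting $\eta$ and $\delta$ tend to zero.
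\end{proof}

\section{Proofs of the main results}

\noindent
Let $\nu=\gamma-1/2$ and
$$
G_j(\lambda)=\int_{-\infty}^{\sigma_j}(\lambda-t^2)_+^\nu\,dt,\qquad\lambda\ge0.
$$
The functions $G_j$ are continuous, non-negative and non-decreasing. Since $L_\gamma^{cl}\int_{-1}^1(1-t^2)^\nu dt=1/(2\nu+2)$, the inequality \eqref{mainineq} is equivalent to
\begin{equation}\label{equiv}
\sum_jG_j(\lambda_j)\le c_\nu\int_0^\infty\Tr V_+^{1+\nu}\,dx,\qquad
c_\nu=\begin{cases}\dfrac{\nu^\nu}{(1+\nu)^{1+\nu}},&0\le\nu\le1,\\[3mm]\dfrac1{2(1+\nu)},&\nu\ge1.\end{cases}
\end{equation}

\medskip
\noindent
{\it Proof of Theorem \ref{main}.}

\noindent
It suffices to estimate the sum of the first $n$ terms in \eqref{equiv}, where $\lambda_n>0$. By the variational principle we may replace $V$ by $V_+$. Each $\lambda_j$ is then the limit of the corresponding numbers for the potentials $\min\{V,k\}\mathbf 1_{(0,k)}$ as $k\to\infty$. So we may assume that $V\ge0$ is bounded and compactly supported. We may also assume that $V$, $\cX$ and $\fS$ are real. Indeed, viewing $\C^N$ as $\R^{2N}$ repeats every $\lambda_j$, every $\sigma_j$ and every eigenvalue of $V(x)$ twice, and so doubles both sides of \eqref{equiv}. After a rotation, $\cX=\R^m\times\{0\}$.

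Let first $0<\nu<1$. Restrict the operator to $(0,\ell)$, with a Dirichlet condition at $\ell$. For large $\ell$ its $n$ lowest eigenvalues $-\kappa_1^2\le\dots\le-\kappa_n^2$ are negative, and $\kappa_j^2\to\lambda_j$ as $\ell\to\infty$. Let $u$ be the matrix function whose rows are corresponding real orthonormal eigenfunctions. For $C\in\mathcal L$, the $j$-th row $v_j$ of $v=Cu$ is a linear combination of the first $j$ eigenfunctions. Hence $\mathfrak h[v_j]+\kappa_j^2\int_0^\ell|v_j|^2dx\le0$. Summing over $j$ and writing $\rho=v^\tp v$, we obtain
$$
\mathcal A(v)\le\int_0^\ell\big(\Tr V\rho-\Tr\rho^q\big)\,dx\le c_\nu\int_0^\ell\Tr V^{1+\nu}\,dx.
$$
Here we used $\Tr\rho^q=\Tr\,(vv^\tp)^q$, H\"older's inequality for traces, and the identity $\sup_{b\ge0}(ab-b^q)=c_\nu a^{1+\nu}$. Lemma \ref{action} now gives
$$
\sum_{j=1}^nG_j(\kappa_j^2)\le c_\nu\int_0^\infty\Tr V^{1+\nu}\,dx,
$$
and we let $\ell\to\infty$. Since $V$ is bounded with compact support, the cases $\nu=0$ and $\nu=1$ follow by continuity in $\nu$.

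For $\nu>1$ we use the argument of Aizenman and Lieb \cite{AL}. For $z>0$ we have $\lambda_j((V-z)_+)\ge\lambda_j(V)-z$, so the case $\nu=1$ gives
$$
\sum_j\int_{-\infty}^{\sigma_j}(\lambda_j-t^2-z)_+\,dt\le\frac14\int_0^\infty\Tr\,(V-z)_+^2\,dx.
$$
We multiply by $z^{\nu-2}$ and integrate over $z>0$, using
$$
\int_0^\infty(a-z)_+z^{\nu-2}dz=\frac{a_+^\nu}{\nu(\nu-1)},\qquad
\int_0^\infty(a-z)_+^2z^{\nu-2}dz=\frac{2a_+^{1+\nu}}{(\nu+1)\nu(\nu-1)}.
$$
The result is \eqref{equiv}. \qed

\medskip
\noindent
{\it Proof of Theorem \ref{optimal}.}

\noindent
It is enough to find $V_k\ge0$ such that
\begin{equation}\label{enough}
\liminf_{k\to\infty}\lambda_j(V_k)\ge\kappa_j^2\ \text{ for all }j,\qquad
c_\nu\int_0^\infty\Tr V_k^{1+\nu}\,dx\to\sum_jG_j(\kappa_j^2).
\end{equation}
Indeed, $G_j$ is strictly increasing on $[(\sigma_j)_-^2,\infty)$, so \eqref{equiv} then forces $\lambda_j(V_k)\to\kappa_j^2$.

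Let $0<\nu\le1$. For $\kappa>0$ consider Keller's optimizer \cite{Ke},
$$
\psi_\kappa(x)=\cosh^{-\nu}(\kappa x/\nu),\qquad b=\psi_\kappa'/\psi_\kappa,\qquad W_\kappa=(1+1/\nu)(\kappa^2-b^2).
$$
The function $b$ decreases from $\kappa$ to $-\kappa$ and satisfies $\nu b'=b^2-\kappa^2$. Hence $-\psi_\kappa''-W_\kappa\psi_\kappa=-\kappa^2\psi_\kappa$, and the substitution $t=b(x)$ gives
\begin{equation}\label{cost}
c_\nu\int_a^\infty W_\kappa^{1+\nu}\,dx=\int_{-\kappa}^{b(a)}(\kappa^2-t^2)^\nu\,dt,\qquad-\infty\le a<\infty.
\end{equation}
Let $f_1,\dots,f_m$ be orthonormal eigenvectors of $\fS$ for $\sigma_1,\dots,\sigma_m$, and let $f_0\in\C^N$ be any unit vector. To each $j$ with $\kappa_j>0$ we assign a potential and a trial function as follows.
\begin{itemize}
\item If $\sigma_j=-\kappa_j$, take the zero potential and $e^{-\kappa_jx}f_j$.
\item If $|\sigma_j|<\kappa_j$, take $W_{\kappa_j}(x+a)f_jf_j^*$ and $\psi_{\kappa_j}(x+a)f_j$, where $a$ is determined by $b(a)=\sigma_j$.
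\item If $\sigma_j\ge\kappa_j$, take $W_{\kappa_j}(x-jk)f_0f_0^*$ and $\min\{x,1\}\psi_{\kappa_j}(x-jk)f_0$.
\end{itemize}
Let $V_k$ be the sum of these potentials. The trial functions of the first two kinds lie in different channels and satisfy the boundary condition. Those of the third kind move away from the origin and from each other, and all the functions involved decay exponentially. Therefore the Gram matrix of the normalized trial functions tends to $I$, and the matrix of $\mathfrak h$ tends to $\diag(-\kappa_j^2)$. The variational principle gives the first part of \eqref{enough}, and \eqref{cost} gives the second.

For $\nu=0$ the same argument applies with $\psi_\kappa=e^{-\kappa|x|}$ and $a=0$. In the second case we use the scalar potential $(\kappa_j+\sigma_j)k\mathbf 1_{(0,1/k)}$, and in the third case $2\kappa_jk\mathbf 1_{(jk,\,jk+1/k)}$. \qed

\medskip
\noindent
{\it Proof of Corollary \ref{cubic}.}

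\noindent
Put $\kappa_j=\sqrt{\lambda_j}$ and
$$
d(\kappa,\sigma)=\tfrac12\kappa^3-\tfrac34\kappa^2\sigma+\tfrac14\sigma^3=\tfrac14(\kappa-\sigma)^2(2\kappa+\sigma).
$$
The indices with $\sigma_j<\kappa_j$ are $1,\dots,r$. Since $V\ge0$, we have $\sigma_j\ge-\kappa_j$. As $w_{3/2}(z)=\frac12+\frac34z-\frac14z^3$ for $|z|\le1$, Theorem \ref{main} reads
$$
\sum_{j\ge1}\lambda_j^{3/2}\le\frac3{16}\int_0^\infty\Tr V^2\,dx+\sum_{j=1}^rd(\kappa_j,\sigma_j).
$$
This is \eqref{cubicineq}. The inequality \eqref{ELU} has the same form, with $\sum_{j=1}^Nd(\kappa_1,\sigma_j)$ as its last term. For $j\le r$ we have $d(\kappa_j,\sigma_j)\le d(\kappa_1,\sigma_j)$, because $\partial_\kappa d=\frac32\kappa(\kappa-\sigma)\ge0$ for $\kappa\ge|\sigma|$. For $r<j\le N$ we have $\sigma_j\ge0$, and so $d(\kappa_1,\sigma_j)\ge0$. \qed

\medskip
\noindent
{\it Proof of Theorem \ref{star}.}

\noindent
We may assume that $V_e\ge0$. Let $\mathcal H$ be the Kirchhoff operator. The form domain of $\mathcal H\oplus\mathcal H$ consists of the families $\Psi=(\Psi_e)_{e=1}^N$ of functions in $H^1(\R_+,\C^2)$ that have a common value $\Psi(0)$ at the vertex. On the edge $e$ we use the orthonormal basis
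$$
a_e=\Big(\cos\frac{\pi e}N,\ \sin\frac{\pi e}N\Big),\qquad b_e=\Big(-\sin\frac{\pi e}N,\ \cos\frac{\pi e}N\Big)
$$
of $\C^2$. Let $A_1$ and $A_2$ be the $N\times2$ matrices with rows $a_e$ and $b_e$, respectively. Since $N\ge2$, we have $\sum_ee^{2\pi ie/N}=0$, which gives
$$
A_1^\tp A_1=A_2^\tp A_2=\frac N2\,I.
$$
Hence there is an orthogonal $N\times N$ matrix $U$ with $UA_2=A_1$. For $x>0$ define
\begin{align*}
\varphi(-x)&=\big(a_e\cdot\Psi_e(x)\big)_{e=1}^N,&\widetilde V(-x)&=V(x),\\
\varphi(x)&=U\big(b_e\cdot\Psi_e(x)\big)_{e=1}^N,&\widetilde V(x)&=UV(x)U^\tp.
\end{align*}
Both one-sided limits of $\varphi$ at zero are equal to $A_1\Psi(0)$, so $\varphi\in H^1(\R,\C^N)$. The map $\Psi\mapsto\varphi$ preserves the $L^2$ norm, and it takes the form of $\mathcal H\oplus\mathcal H$ to the form of $-d^2/dx^2-\widetilde V$. By the variational principle and \eqref{line},
$$
2\sum_j\lambda_j^\gamma\le L_\gamma\int_\R\Tr\widetilde V^{\gamma+1/2}\,dx=2L_\gamma\sum_{e=1}^N\int_0^\infty V_e^{\gamma+1/2}\,dx.
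$$
The constant $L_\gamma$ is optimal in \eqref{line} already for scalar potentials. Moving an almost optimal scalar potential to infinity along one edge shows that it is optimal on the graph as well. \qed

\end{document}
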